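\documentclass[reqno,10pt,centertags]{amsart}
\usepackage[letterpaper,margin=1.3in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbN}{{\mathbb{N}}}
\newcommand{\bbQ}{{\mathbb{Q}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\gu}{{\mathfrak u}}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Si}{\Sigma}
\newcommand{\lb}{\label}
\newcommand{\f}{\frac}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sig}{\operatorname{sig}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ess}{\text{\rm{ess}}}

\numberwithin{equation}{section}
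\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Eigenvalue Counting with Bounded Error]{Eigenvalue Counting with Bounded Error \\ for Hamiltonian Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 34C10, 34L20; Secondary: 03C64, 34E20, 34L15.}
\keywords{Hamiltonian systems, eigenvalues in essential spectral gaps, Kneser's criterion, turning points, o-minimal structures.}

\begin{abstract}
We prove that the number of eigenvalues of a Hamiltonian system in any energy interval equals, up to a bounded error, the integral of a density obtained from the coefficients by finitely many differentiations and algebraic operations. The system may have any size. Its coefficients may be semialgebraic or globally subanalytic, or bounded modulations of this kind of a periodic system. The error is uniform in the energies and in all parameters, and nothing is assumed about turning points, level crossings, or band edges.

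As consequences, counting functions have finite expansions with remainder $O(1)$ at every gap edge, there is a necessary and sufficient Kneser criterion, and for semialgebraic coefficients finiteness of the spectrum in an interval is decidable. We also find the critical coupling constant at a band edge of arbitrary even order.
\end{abstract}

\maketitle

\section{Introduction} \lb{s1}

Oscillation theory converts a count of eigenvalues into a count of zeros. One then still has to find the number of zeros. We begin with the simplest setting, the Dirichlet Schr\"odinger operator $-d^2/dx^2+V$ on a half-line $(a,\infty)$, where two answers are classical (see \cite[Ch.~VII]{Ti62} for the first, and \cite{KT08} for the history of the second, which is due to Kneser).

\begin{theorem} \lb{t1.1}
$(i)$ If $V$ is smooth, increasing, convex, and unbounded, the number of eigenvalues below $\la$ is
\begin{equation}
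\f1\pi\int_a^\infty (\la-V(x))_+^{1/2}\,dx+O(1). \lb{1.1}
\end{equation}
$(ii)$ If $x^2V(x)\to-\gamma$ as $x\to\infty$, the number of negative eigenvalues is finite for $\gamma<1/4$ and infinite for $\gamma>1/4$.
\end{theorem}

Part $(ii)$ shows that the density in \eqref{1.1} needs a correction near the essential spectrum. For scalar periodic operators, the constant which replaces $1/4$ at a gap edge was found by Rofe-Beketov (see \cite{RK05}). Extensions and leading-order asymptotics are due to Schmidt \cite{Sc00}, \cite{Sc03} and to Kr\"uger and Teschl \cite{KT08}.

This paper concerns the Hamiltonian systems
\begin{equation}
J\Psi'(x)=[\la A(x)+B(x)]\Psi(x), \quad x\in(a,b), \qquad
J=\begin{pmatrix}0&-I_m\\ I_m&0\end{pmatrix}, \lb{1.2}
\end{equation}
with $2m\times2m$ coefficients $A\geq0$ and $B=B^*$. They include matrix Sturm--Liouville and Dirac-type operators, as well as scalar operators of even order. For a self-adjoint realization $T$ of \eqref{1.2}, let $N((\la_0,\la_1);T)\in\bbN_0\cup\{\infty\}$ be the dimension of its spectral subspace for $(\la_0,\la_1)$. Extending the scalar theory of \cite{GST96}, Gesztesy and Zinchenko proved the following (see also \cite{HS20}).

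\begin{theorem}[{\cite[Theorem~3.10]{GZ17}}] \lb{t1.2}
Let $T$ be a half-line realization of \eqref{1.2} satisfying \cite[Hypotheses~2.2, 3.1]{GZ17}, with Weyl--Titchmarsh solutions $\Psi_\pm$. If $\la_0<\la_1$ lie in the resolvent set and in one gap of $\sigma_\ess(T)$, then
\begin{equation}
N((\la_0,\la_1);T)=\sum_{x\in(a,\infty)}\dim\ker\big(\Psi_+(\la_0,x)^*J\Psi_-(\la_1,x)\big). \lb{1.3}
\end{equation}
\end{theorem}

Our purpose is to evaluate this number from the coefficients, with the accuracy of \eqref{1.1}. The obstacle for systems is that turning points and level crossings occur in unlimited variety, and merge or escape to infinity as the energy and other parameters move. Bohr--Sommerfeld rules for systems, such as those of \cite{AF19}, \cite{BFW25}, \cite{CdV11}, locate individual eigenvalues, but each treats a prescribed geometry. We show that for counting no such restriction is needed.

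We fix a polynomially bounded o-minimal structure on the real field and call its definable sets and functions \emph{tame} (see \cite{vdD98}). The reader may take tame to mean semialgebraic, or else globally subanalytic. The second class contains the first, together with all real-analytic functions restricted to compact boxes.

\begin{hypothesis} \lb{h1.3}
Let $\cT$ be a tame set of parameters and let $\Omega=\{(x,t)\,|\,t\in\cT,\ a_t<x<b_t\}$ be tame, where $-\infty\leq a_t<b_t\leq\infty$. For each $t$, let $A(\cdot,t)\geq0$ and $B(\cdot,t)=B(\cdot,t)^*$ be locally integrable on $(a_t,b_t)$. Assume that on some compact subinterval $\int\Psi^*A\Psi\,dx>0$ for all nonzero solutions of \eqref{1.2}, and let $T_t$ be any self-adjoint realization. In addition, assume one of the following. \\[1mm]
$(I)$ $A$ and $B$ are tame on $\Omega$. In this case put $\cI=\bbR$. \\[1mm]
$(II)$ $A=\sum_l a_l(x,t)P_l(x)$ and $B=\sum_l b_l(x,t)P_l(x)$ are finite sums, where the $P_l$ are Hermitian, $1$-periodic, and locally integrable, and the $a_l,b_l$ are real, tame, and bounded on $\Omega$. In this case let $\cI$ be any bounded open interval, and assume that globally subanalytic sets are tame.
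\end{hypothesis}

In case $(I)$ neither $\cT$ nor the coefficients need be bounded. For example, $t$ may be the list of all coefficients of a matrix polynomial potential of given degree. Case $(II)$ covers decaying as well as adiabatic perturbations of periodic systems. The main result is as follows.

\begin{theorem} \lb{t1.4}
Assume Hypothesis \ref{h1.3}. There exist a tame function $\om$ on $\cI\times\Omega$ and a constant $C$ such that for all $t\in\cT$ and all $\la_0<\la_1$ in $\cI$,
\begin{equation}
\bigg|N((\la_0,\la_1);T_t)-\int_{a_t}^{b_t}[\om(\la_1,x,t)-\om(\la_0,x,t)]\,dx\bigg|\leq C, \lb{1.4}
\end{equation}
with the understanding that if one of the two terms is $+\infty$, so is the other. In the situation of Theorem \ref{t1.2}, the part of the sum \eqref{1.3} over any subinterval differs by at most $C$ from the integral over that subinterval.
\end{theorem}

In case $(I)$, no differential equation is solved in constructing $\om$. In case $(II)$ one needs the Floquet solutions of the frozen periodic systems. The strength of the theorem lies in the tameness of $\om$, as the next two corollaries show.

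\begin{corollary} \lb{c1.5}
Assume Hypothesis \ref{h1.3}. \\
$(i)$ $N((\la_0,\la_1);T_t)$ is finite if and only if, at both endpoints $e$,
\begin{equation}
\lim_{x\to e}\ell_e(x)[\om(\la_1,x,t)-\om(\la_0,x,t)]=0, \lb{1.5}
\end{equation}
where $\ell_e(x)=|x-e|$ for finite $e$ and $\ell_e(x)=|x|$ otherwise. \\
$(ii)$ The set $\cO$ of all $(t,\la_0,\la_1)$ with $N((\la_0,\la_1);T_t)=\infty$ is tame. The set $\sigma_\ess(T_t)\cap\cI$ is a union of points and intervals whose number is bounded in $t$. \\
$(iii)$ If $\Omega,A,B$ are semialgebraic and defined over $\bbQ$, so is $\cO$, and there is an algorithm which computes it.
\end{corollary}

Thus a family depending on one coupling constant has only finitely many critical couplings for a given energy interval, whatever the sign of the perturbation. In case $(iii)$, for algebraic $\la_0,\la_1$, they are algebraic numbers.

\begin{corollary} \lb{c1.6}
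Assume Hypothesis \ref{h1.3}, with tame meaning globally subanalytic. Let $s\mapsto(t(s),\la_0(s),\la_1(s))$, $s>1$, be a tame curve along which the count is finite. Then there are finitely many $c_j\in\bbR$, rational $\kappa_j\geq0$, and $n_j\in\bbN_0$ such that
\begin{equation}
N((\la_0(s),\la_1(s));T_{t(s)})=\sum_j c_j\,s^{\kappa_j}(\log s)^{n_j}+O(1), \quad s\to\infty. \lb{1.6}
\end{equation}
\end{corollary}

This applies to the approach to any gap edge and to the adiabatic limit. In case $(I)$ it also applies to the high-energy, semiclassical, and large coupling limits. Finally, we carry out the construction of $\om$ in one case, which extends Rofe-Beketov's constant to degenerate band edges of systems.

\begin{theorem} \lb{t1.7}
Let $A\geq0$, $B_0$, $V$ be Hermitian, $1$-periodic, and locally integrable. Suppose that the monodromy matrix of \eqref{1.2} with $B=B_0$ has no eigenvalue on the unit circle for $\la$ in an open interval with endpoint $\la_*$. Suppose that at $\la_*$ its only eigenvalue on the circle is $e^{i\theta}$, with a single Jordan block of size $2k$. Let the corresponding Floquet solution $\psi$ satisfy $\int_0^1\psi^*A\psi\,dx=1$, and write the band function as $\la(\xi)=\la_*+\mu(\xi-\theta)^{2k}+\cdots$. Let $T$ be a realization as in Hypothesis \ref{h1.3} on $(1,\infty)$, with $B=B_0+\gamma x^{-2k}V$. Then eigenvalues of $T$ accumulate at $\la_*$ from within the gap if and only if
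\begin{equation}
\f{\gamma}{\mu}\int_0^1\psi^*V\psi\,dx>\f{[(2k-1)!!]^2}{4^k}. \lb{1.7}
\end{equation}
\end{theorem}

We are not aware of earlier versions of Theorem \ref{t1.4} or its corollaries for general systems. The results have limits. The constant $C$ is not explicit, and $\om$ is given by a finite construction rather than by one formula. Coefficients containing logarithms are not covered; for those, in the scalar second-order case, see \cite{ADH26}, \cite{KT08}.

The proof brings the system to a normal form and then uses Sturm comparison to discard the errors. The normal form descends from the reduction theory of Hukuhara and Turrittin and from its version with one small parameter by Iwano and Sibuya \cite{IS63} (see \cite{Wa85}). We borrow the iterated derivatives of G\'erard and Levelt \cite{GL73} and the adiabatic iteration of Nenciu \cite{Ne81} and Berry \cite{Be87}. What has to be added is that the reduction can be done uniformly in all parameters, within the symmetry group of the system, and with integrable error.

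Section \ref{s2} collects the facts on rotation angles and tame functions that we need. Section \ref{s3} treats case $(I)$. Section \ref{s4} treats case $(II)$ and proves the remaining statements.

Throughout, $|\cdot|$ is the operator norm and a prime denotes $\partial/\partial x$. We write $f\lesssim g$ or $f=O(g)$ if $|f|\leq Cg$, where $C$ may depend on the family under discussion, but not on $x$, on the parameters, or on the interval.

\section{Basic Facts on Rotation Angles and Tame Functions} \lb{s2}

The induction in Section \ref{s3} requires arbitrary signatures. Let $n=p+q$, $\Si=\diag(I_p,-I_q)$, and
\[
\cU=\{g\in\bbC^{n\times n}\,|\,g^*\Si g=\Si\}, \qquad \gu=\{i\Si H\,|\,H=H^*\}.
\]
We study $y'=Xy$ with $X=i\Si H\in\gu$, and call $H$ the Hamiltonian. After a constant unitary change of basis taking $iJ$ to $\Si$, equation \eqref{1.2} has this form with $p=q=m$ and $H=\la A+B$. The substitution $y=Gz$ replaces $X$ by
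\begin{equation}
X^G=G^{-1}XG-G^{-1}G'. \lb{2.1}
\end{equation}
Note that $|G^{-1}|=|G|$ for $G\in\cU$. Direct sums always refer to a partition of the coordinates.

Write $g\in\cU$ in blocks $g_{jl}$ according to $\Si$. Then $g_{11},g_{22}$ are invertible, and $g_{jj}^{-1}g_{jl}$ and $g_{lj}g_{jj}^{-1}$ are strict contractions for $j\neq l$. For a continuous path $g$ on a compact interval, let $\Phi[g]$ be the increment of $\arg(\det g_{11}/\det g_{22})$. Put
\[
\Theta(X;c,d)=\Phi[g], \quad\text{where } g'=Xg \text{ on } [c,d], \quad g(c)=I.
\]
The next two lemmas are well known (cf.\ \cite[Ch.~10]{At64}, \cite{BG92}, \cite{GL55}).

\begin{lemma} \lb{l2.1}
$(i)$ $\Phi$ is additive on direct sums, and $|\Phi[gh]-\Phi[g]-\Phi[h]|\leq n\pi$. Hence $\Theta$ is additive on two adjacent intervals up to $n\pi$, and $|\Theta(X)-\Theta(X^G)-\Phi[G]|\leq2n\pi$ for absolutely continuous $G$ with values in $\cU$. \\
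$(ii)$ Let $X_j=i\Si H_j$, $j=1,2$, and let $g'=X_1g$, $g(c)=I$. Then
\begin{equation}
|\Theta(X_2)-\Theta(X_1)|\leq n\pi+n\int_c^d|g|^2|X_2-X_1|\,dx. \lb{2.2}
\end{equation}
If $H_1\leq H_2$, then $\Theta(X_1)\leq\Theta(X_2)+n\pi$.
\end{lemma}
\begin{proof}
One has $(gh)_{11}=g_{11}(I+K)h_{11}$ with $K=g_{11}^{-1}g_{12}h_{21}h_{11}^{-1}$. Since $|K|<1$, the increment of $\arg\det(I+K)$ is at most $p\pi$ in modulus. The other diagonal block is treated alike, which gives $(i)$.

If $h'=i\Si Hh$, put $D=h_{21}h_{11}^{-1}=(h_{12}h_{22}^{-1})^*$. Then
\[
\f{d}{dx}\arg\f{\det h_{11}}{\det h_{22}}=\tr\bigg(H\begin{pmatrix}I&D^*\\ D&I\end{pmatrix}\bigg).
\]
The last matrix is positive with trace $n$. So the derivative is at most $n|H|$ in modulus, and it is nonnegative if $H\geq0$. For $(ii)$, write the fundamental matrix of $X_2$ as $gh$. Then $h$ has Hamiltonian $g^*(H_2-H_1)g$, and $(i)$ applies.
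\end{proof}

For $p=q$, the \emph{Lagrangian planes} are the graphs $\{(v,Uv)\}$ of unitary matrices $U$.

\begin{lemma} \lb{l2.2}
Let $p=q$, let $\cL_0,\cL_1$ be Lagrangian planes, and let $g(s)\cL_1$ be the graph of $U(s)$, where $g$ is a path in $\cU$. Then the increment of $\arg\det U$ differs from $-\Phi[g]$ by at most $n\pi$. If $g$ has a nonnegative Hamiltonian and $\sum_s\dim(g(s)\cL_1\cap\cL_0)$ is finite, this sum differs from $\Phi[g]/2\pi$ by at most $2n$.
\end{lemma}
\begin{proof}
Let $\cL_j$ be the graph of $U_j$. The first claim follows from
\[
U=g_{22}(I+g_{22}^{-1}g_{21}U_1^{-1})U_1(I+g_{11}^{-1}g_{12}U_1)^{-1}g_{11}^{-1}.
\]
For a solution $y=(v,Uv)$ one has $iy^*Hy=y^*\Si y'=-v^*U^*U'v$. Thus $iU^*U'\geq0$ if $H\geq0$, and the $p$ eigenvalues of $U_0^{-1}U$ move clockwise. The sum counts their passages through $1$.
\end{proof}

We recall the meaning of a realization (see \cite[Sect.~2]{LM03}). In the Hilbert space $L^2_A$ with norm $(\int u^*Au\,dx)^{1/2}$, let $T_0$ consist of the pairs $(u,f)$ with $u$ absolutely continuous, compactly supported in $(a,b)$, and $Ju'-Bu=Af$. This is a symmetric relation with deficiency indices at most $2m$. A realization $T$ is a self-adjoint relation extending $T_0$, and its spectrum is that of its operator part. Let $X_\la$ be the matrix in $\gu$ corresponding to \eqref{1.2}, and put
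\[
\Delta(c,d)=[\Theta(X_{\la_1};c,d)-\Theta(X_{\la_0};c,d)]/2\pi.
\]
By Lemma \ref{l2.1}\,$(ii)$, $\Delta(c,d)\geq-m$ for $\la_0<\la_1$.

\begin{lemma} \lb{l2.3}
Assume the definiteness condition in Hypothesis \ref{h1.3}. The upper and lower limits of $\Delta(c,d)$ as $c\downarrow a$, $d\uparrow b$ differ from $N((\la_0,\la_1);T)$ by at most a constant depending only on $m$. In the situation of Theorem \ref{t1.2}, the part of the sum \eqref{1.3} over $[c,d]$ differs from $\Delta(c,d)$ by at most such a constant.
\end{lemma}
\begin{proof}
Write $(\la_0,\la_1)=(\la-r,\la+r)$. By the spectral theorem, $N((\la_0,\la_1);T)$ is the supremum of the dimensions of subspaces of $T$ on which $\|f-\la u\|^2-r^2\|u\|^2$ is negative definite. Let $N_0$ be the same supremum for $T_0$. It is unchanged on passing to the closure of $T_0$, which has codimension at most $2m$ in $T$. Hence
\begin{equation}
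N_0\leq N((\la_0,\la_1);T)\leq N_0+2m. \lb{2.3}
\end{equation}
The analogous numbers $N_0(c,d)$ for subintervals increase to $N_0$. So it suffices to compare $N_0(c,d)$ with $\Delta(c,d)$ when the system is definite on $[c,d]$.

Let $Y(\la,x)$ be the fundamental matrix with $Y(\la,c)=I$. The boundary conditions $u(c)\in\cL_1$, $u(d)\in\cL_0$ define a realization on $(c,d)$ with discrete spectrum, in which $\la$ has multiplicity $\dim(Y(\la,d)\cL_1\cap\cL_0)$. Since
\begin{equation}
\partial_\la Y(\la,d)=Y(\la,d)\,i\Si\int_c^dY^*AY\,dx, \lb{2.4}
\end{equation}
the path $\la\mapsto Y(\la,d)$, $\la\in[\la_0,\la_1]$, has a positive Hamiltonian. By homotopy, its angle $\Phi$ is $2\pi\Delta(c,d)$. Now apply Lemma \ref{l2.2}, and \eqref{2.3} on $(c,d)$.

For the last claim apply Lemma \ref{l2.2} to the path $x\mapsto Y(\la_0,x)^{-1}Y(\la_1,x)$, with $\cL_0,\cL_1$ the ranges of $\Psi_+(\la_0,c)$, $\Psi_-(\la_1,c)$. Its Hamiltonian is nonnegative, and the intersections are counted by \eqref{1.3}.
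\end{proof}

We say that $X\in\gu$ is of \emph{hyperbolic type} if $p=q$ and
\begin{equation}
X=\begin{pmatrix}K&S\\ S&K\end{pmatrix}, \qquad K^*=-K, \quad S\geq0. \lb{2.5}
\end{equation}
A subset of $\bbC$ is called \emph{symmetric} if it is invariant under $z\mapsto-\bar z$. The spectrum of every $X\in\gu$ is symmetric.

\begin{lemma} \lb{l2.4}
Let $X\in\gu$, $|X|\leq C$, and $c>0$. The following hold with constants depending only on $n,C,c$. \\
$(i)$ If $|\Re z|\geq c$ on the spectrum of $X$, then $G^{-1}XG$ is of hyperbolic type for some $G\in\cU$ with $|G|\lesssim1$. \\
$(ii)$ If the spectrum is the union of two symmetric sets at distance at least $c$, then for some $G\in\cU$ with $|G|\lesssim1$, the matrix $G^{-1}XG$ is a direct sum of two blocks having these spectra. \\
$(iii)$ If $X$ is already such a direct sum and $E\in\gu$ is sufficiently small, then for some $G\in\cU$ with $|G-I|\lesssim|E|$, the matrix $G^{-1}(X+E)G$ is a direct sum for the same partition.
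\end{lemma}
\begin{proof}
All the Riesz projections involved are uniformly bounded. In $(i)$, the spectral subspaces $\cL_\pm$ for $\pm\Re z>0$ are $\Si$-neutral and in duality, so $p=q$. Take a basis $e_j$ of $\cL_+$ which is orthonormal for $\int_{-\infty}^0|e^{sX}v|^2ds$, and the basis $f_j$ of $\cL_-$ with $e_j^*\Si f_l=\delta_{jl}$. In these bases $X$ acts as $K+S$ and $K-S$, with $K^*=-K$ and $S>0$. Let $G$ have the columns $(e_j\pm f_j)/\sqrt2$.

In $(ii)$, the Riesz projections are $\Si$-self-adjoint. So their ranges are $\Si$-orthogonal and uniformly nondegenerate, and they have bounded $\Si$-orthonormal bases.

In $(iii)$, let $\Pi_0,\Pi$ be corresponding Riesz projections of $X$ and $X+E$. The matrix
\[
G=[\Pi\Pi_0+(I-\Pi)(I-\Pi_0)][I-(\Pi-\Pi_0)^2]^{-1/2}
\]
of \cite[Sect.~I.4.6]{Ka80} satisfies $G\Pi_0=\Pi G$, and it lies in $\cU$ because $\Pi_0,\Pi$ are $\Si$-self-adjoint.
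\end{proof}

\begin{lemma} \lb{l2.5}
If $X(x)$ is of hyperbolic type and $E(x)\in\gu$, then $|\Theta(X+E;c,d)|\lesssim1+\int_c^d|E|\,dx$.
\end{lemma}
\begin{proof}
After subdividing, we may assume $\int|E|\,dx\leq1/10$. In the coordinates $v_\pm=y_1\pm y_2$, the unperturbed system reads $v_\pm'=(K\pm S)v_\pm$. Follow the Lagrangian plane $v_-=Wv_+$ with $W(c)=0$. Then
\[
|W'-(K-S)W+W(K+S)|\leq|E|(1+|W|)^2.
\]
The linear part generates contractions because $S\geq0$. Thus $|W(x)|\leq\int_c^x|E|(1+|W|)^2dx$, and so $|W|\leq1/4$ throughout. The plane is the graph of $U=(I-W)(I+W)^{-1}$, and $|U-I|<1$. Lemma \ref{l2.2} completes the proof.
\end{proof}

For $X\in\gu$ we introduce the sum of its frequencies, weighted by their Krein signatures,
\begin{equation}
\rho(X)=\sum_{\tau\in\bbR}\tau\,\sig\big(\Si\big|_{\ker(X-i\tau)^n}\big), \lb{2.6}
\end{equation}
where $\sig$ is the number of positive squares minus the number of negative squares. This function is semialgebraic and additive on direct sums. For real $\kappa,\tau$ it satisfies $\rho(\kappa X+i\tau I)=\kappa\rho(X)+\tau(p-q)$.

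\begin{lemma} \lb{l2.6}
$(i)$ For constant $X\in\gu$, $|\Theta(X;0,L)-L\rho(X)|\leq n\pi$. The function $\rho$ vanishes on matrices of hyperbolic type and is H\"older continuous on bounded sets. \\
$(ii)$ Let $X_0,X(s)\in\gu$ satisfy $|X_0|\leq C$ and $|X(s)-X_0|\leq Ce^{-cs}$ on $[0,L]$. Then $|\Theta(X;0,L)-L\rho(X_0)|$ is bounded by a constant depending only on $n,C,c$.
\end{lemma}
\begin{proof}
$(i)$ The function $\Theta(X;0,L)$ is continuous in $(X,L)$ and additive in $L$ up to $n\pi$. Hence it is within $n\pi$ of $L\widetilde\rho(X)$, where $\widetilde\rho(X)=\lim_{L\to\infty}\Theta(X;0,L)/L$, and the limit is uniform in $X$. So $\widetilde\rho$ is continuous. It is additive on direct sums, invariant under conjugation in $\cU$, and zero on matrices of hyperbolic type by Lemma \ref{l2.5}.

By Lemma \ref{l2.4}, to see that $\widetilde\rho=\rho$ it remains to consider $X=i\tau I+N$ with $N$ nilpotent. Then $e^{sN}$ is a polynomial in $s$ and has bounded angle, so $\widetilde\rho(X)=\tau(p-q)$. H\"older continuity follows from the \L ojasiewicz inequality.

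$(ii)$ Some subinterval of $(0,c/4)$ of length $c/(4n+4)$ contains none of the numbers $|\Re z|$ with $z$ an eigenvalue of $X_0$. By Lemma \ref{l2.4} we may thus assume $X_0=X_1\oplus X_2$, where $X_2$ is of hyperbolic type and $|\Re z|\leq c/4$ on the spectrum of $X_1$. (One block may be absent.) By comparison, Lemma \ref{l2.1}\,$(ii)$, it suffices to treat $X=X_0\pm i\Si Ce^{-cs}$, which is a direct sum. Lemma \ref{l2.5} applies to the second block. For the first, $|e^{sX_1}|\lesssim e^{cs/3}$, so \eqref{2.2} and $(i)$ apply.
\end{proof}

We turn to tame functions and use the following facts freely (see \cite{vdD98}). Tameness is preserved by first-order definitions, in particular by derivatives, limits, and suprema. Choices, such as those of $G$ in Lemma \ref{l2.4}, can be made tamely. Given $j$, a tame function of $(x,t)$ is $C^j$ and monotone in $x$ between the points of a \emph{tame finite set}. By this we mean a tame family $Z=(Z_t)$ of nonempty finite subsets of $\bbR$; their cardinalities are automatically bounded. Finally, a tame function of one variable $s$ is either zero for large $s$ or asymptotic to $cs^\kappa$ with $c\neq0$ \cite{Mi94}.

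From now on the parameters are suppressed, and pointwise statements are understood to hold off a tame finite set. We write $\delta_Z(x)=\dist(x,Z)$.

\begin{lemma} \lb{l2.7}
$(i)$ If $F$ is tame and bounded, then $\int|F'|\,dx\lesssim1$. If $G$ is tame with values in $\cU$, then $|\Phi[G]|\lesssim1$ on every compact interval on which $G$ is continuous. \\
$(ii)$ For every tame matrix function $F$ there is a tame finite set $Z$ such that $|F'|\lesssim|F|/\delta_Z$. \\
$(iii)$ Let $f\geq0$ be a tame family of monotone functions on intervals $[r_0,r_1]\subset(0,\infty)$, with $\int f(r)\,dr/r\lesssim1$. Then there is $c>0$ such that $f(r)\lesssim\sigma^{-c}$ whenever $\sigma\geq2$ and $\sigma r_0\leq r\leq r_1/\sigma$.
\end{lemma}
\begin{proof}
$(i)$ The real and imaginary parts of the entries of $F$ have boundedly many intervals of monotonicity. Those of $\det G_{11}/\det G_{22}$ have boundedly many changes of sign.

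$(ii)$ We may assume that $F$ is real and scalar. By the preparation theorem \cite[Theorem~2.1]{DS02}, its domain is a finite union of tame sets on each of which
\[
F(x,t)=\alpha(t)|x-\vartheta(t)|^\kappa u(x,t), \qquad 1/2\leq u\leq2,
\]
with $\kappa$ constant and $\alpha,\vartheta$ tame. Let $Z$ contain the points $\vartheta(t)$, the boundary points of the fibers of these sets, and enough points to make $F'$ continuous and monotone in between. On the interval with center $x$ and length $\delta_Z(x)$ one has $|F|\lesssim|F(x)|$. On one of its halves, $F'$ has constant sign and modulus at least $|F'(x)|$. The claim follows by integration.

$(iii)$ Let $M(\sigma)$ be the supremum of the values $f(r)$ in question over the whole family, or zero if there are none. Monotonicity gives $M(\sigma)\lesssim1/\log\sigma$. Since $M$ is tame and tends to zero, it decays like a power.
\end{proof}

\section{The Case of Tame Coefficients} \lb{s3}

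In this section $\Omega$ is any tame set of points $(x,t)$. All constructions involve only finitely many derivatives at a point. We may therefore split $\Omega$ into finitely many tame parts and treat them separately.

\begin{definition} \lb{d3.1}
A tame $X$ with values in $\gu$ is of \emph{Euler type} if $X=i\tau I+R$, where $\tau$ is real and tame and $|R|\lesssim1/\delta_Z$ for some tame finite set $Z$. It is in \emph{normal form} if on each of finitely many tame parts of $\Omega$ it is a direct sum of blocks of Euler type and of hyperbolic type. A matrix function $E$ is \emph{negligible} if $|E|\lesssim|F'|$ for some bounded tame vector function $F$.
\end{definition}

Enlarging $Z$ preserves the bound on $R$, and sums of negligible functions are negligible. We first show that a system which is not of Euler type can be transformed so that its eigenvalues are as far apart as its norm allows.

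\begin{lemma} \lb{l3.2}
Let $n\geq2$, let $X$ be tame with values in $\gu$ and $\tr X=0$, let $Z$ be a tame finite set, and put $\Gamma=1+\delta_Z|X|$. There exist a tame $G$ with values in $\cU$, a tame $\Lambda>0$, and a tame finite set $Z_1\supseteq Z$ such that, with $\eta=1/(\Lambda\delta_{Z_1})$,
\begin{equation}
|G|\lesssim\Gamma^{n-1}, \qquad \eta^{-1}\lesssim\Gamma, \qquad |X^G|\lesssim\Lambda(1+\eta). \lb{3.1}
\end{equation}
Moreover, there are constants $c,\eta_0>0$ such that the spectrum of $X^G/\Lambda$ has diameter at least $c$ wherever $\eta<\eta_0$.
\end{lemma}
\begin{proof}
Define $D_0=I$ and $D_{j+1}=D_j'+D_jX$, so that solutions satisfy $y^{(j)}=D_jy$. Enlarging $Z$ only decreases $\Gamma$. So by Lemma \ref{l2.7}\,$(ii)$ we may assume $|D_j'|\lesssim|D_j|/\delta_Z$, and hence $|D_j|\lesssim(\Gamma/\delta_Z)^j$, for $j\leq n$. Let $\Lambda$ be the smallest number satisfying
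\[
\Lambda\geq1/\delta_Z, \qquad D_n^*D_n\leq\sum_{j<n}\Lambda^{2(n-j)}D_j^*D_j.
\]
Since $D_0=I$, it exists and $\Lambda\lesssim\Gamma/\delta_Z$. This gives the second bound in \eqref{3.1} for any $Z_1\supseteq Z$. Put
\[
S=\Big(\sum_{j<n}\Lambda^{-2j}D_j^*D_j\Big)^{1/2}, \qquad V_j=\Lambda^{-j}D_jS^{-1}, \quad 0\leq j\leq n.
\]
Then $S\geq I$, $|S|\lesssim\Gamma^{n-1}$, $\sum_{j<n}V_j^*V_j=I$, and $|V_n|\leq1$. By the minimality of $\Lambda$,
\begin{equation}
|V_n|=1 \quad\text{wherever } \Lambda>1/\delta_Z. \lb{3.2}
\end{equation}

Next, diagonalize $S^{-1}\Si S^{-1}=Q\kappa Q^*$. Here $Q$ is tame and unitary, and $\kappa=\diag(\kappa_1,\dots,\kappa_n)$ is ordered so that $\kappa_j$ has the sign of $\Si_{jj}$. Put
\[
W=\diag(|\kappa_j|^{-1/2}), \qquad G=S^{-1}QW.
\]
Then $G\in\cU$ and $|G|\leq|W|\leq|S|$, which is the first bound in \eqref{3.1}. Choose $Z_1\supseteq Z$ so that Lemma \ref{l2.7}\,$(ii)$ holds for each of $V_j$, $\Lambda$, $\det S$, $Q$, and $\kappa_j$.

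Let $X_1=X^{S^{-1}}$, the coefficient of the system for $z=Sy$. Differentiating $V_jz=\Lambda^{-j}y^{(j)}$ yields
\begin{equation}
V_jX_1=\Lambda V_{j+1}-V_j'-j\f{\Lambda'}{\Lambda}V_j=\Lambda\big(V_{j+1}+O(\eta)\big), \quad j<n. \lb{3.3}
\end{equation}
Multiplying by $V_j^*$ and summing, one finds $|X_1|\lesssim\Lambda(1+\eta)$. Also $\tr X_1=(\det S)'/\det S=O(\Lambda\eta)$.

The system with coefficient $X_2=X_1^Q=Q^*X_1Q+O(\Lambda\eta)$ preserves the form $\kappa$, that is, $\kappa'+X_2^*\kappa+\kappa X_2=0$. Hence $|\kappa_j(X_2)_{jl}|=|\kappa_l(X_2)_{lj}|$, and therefore
\[
|(W^{-1}X_2W)_{jl}|=|\kappa_j/\kappa_l|^{1/2}|(X_2)_{jl}|=|(X_2)_{jl}(X_2)_{lj}|^{1/2}.
\]
As $X^G=W^{-1}X_2W+O(\Lambda\eta)$, this proves the third bound in \eqref{3.1}.

Now let $\eta<1$. Then $\Lambda>1/\delta_{Z_1}\geq1/\delta_Z$, and iterating \eqref{3.3} gives $V_0(X_1/\Lambda)^n=V_n+O(\eta)$. By \eqref{3.2}, $|(X_1/\Lambda)^n|\geq1/2$ for small $\eta$. Since $X_1/\Lambda$ is bounded, the Cayley--Hamilton theorem shows that its spectral radius is bounded below. Its trace is $O(\eta)$, so the diameter of its spectrum is bounded below for small $\eta$. Finally, the preceding paragraph shows that the coefficients of the characteristic polynomials of $X_1/\Lambda$ and $X^G/\Lambda$ differ by $O(\eta)$.
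\end{proof}

\begin{theorem} \lb{t3.3}
Let $X$ be tame with values in $\gu$, and let $Z$ be a tame finite set. There is a tame $G$ with values in $\cU$ such that
\begin{equation}
X^G=X_\natural+E, \qquad |G|\lesssim(1+\delta_Z|X|)^{\nu_n}, \quad \nu_n=n(n-1)/2, \lb{3.4}
\end{equation}
where $X_\natural$ is in normal form and $E$ is negligible.
\end{theorem}
\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Adding an imaginary scalar preserves both types of blocks, so we may assume $\tr X=0$. Let $G_0,\Lambda,Z_1,c,\Gamma$ be as in Lemma \ref{l3.2}.

We shall enlarge $Z_1$ finitely many times, and $\eta=1/(\Lambda\delta_{Z_1})$ always refers to the current set. Thus $\eta$ can only increase, and $\eta^{-1}\lesssim\Gamma$ persists. Until the induction hypothesis is used, the transformed matrix always has norm $O(\Lambda(1+\eta))$. Where $\eta$ exceeds a given positive constant, this is $O(1/\delta_{Z_1})$. The matrix is then of Euler type, and that part of $\Omega$ is finished. So after each enlargement we may assume that $\eta$ is as small as we wish.

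Map the eigenvalues $z$ of $X^{G_0}/\Lambda$ to the points $|\Re z|+i\operatorname{Im}z$. There are two cases.

In the first case, the image cannot be split into two nonempty parts at distance at least $c/(8n)$. Then it has diameter at most $c/8$. Since the spectrum has diameter at least $c$, all eigenvalues satisfy $|\Re z|\geq c/8$. Lemma \ref{l2.4}\,$(i)$ gives a bounded tame $G_1$ such that $G_1^{-1}X^{G_0}G_1$ is of hyperbolic type. The term $G_1^{-1}G_1'$ is negligible, and we are done.

In the second case, the spectrum is the union of two nonempty symmetric sets at distance at least $c/(8n)$. Let $G_1$ be the bounded tame matrix from Lemma \ref{l2.4}\,$(ii)$. We claim that for each fixed $j\geq1$ there are bounded tame $G_2,\dots,G_j$ with
\begin{equation}
X^{G_0G_1\cdots G_j}=Y_j+E_j, \qquad |Y_j|\lesssim\Lambda, \quad |E_j|\lesssim\Lambda\eta, \quad |E_j|\lesssim\eta^{j-1}|G_1'|, \lb{3.5}
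\end{equation}
where $Y_j$ is a direct sum of two blocks whose spectra are at distance $\gtrsim\Lambda$.

For $j=1$ take $E_1=-G_1^{-1}G_1'$, and enlarge $Z_1$ so that Lemma \ref{l2.7}\,$(ii)$ holds for $G_1$. Given \eqref{3.5} with small $\eta$, Lemma \ref{l2.4}\,$(iii)$ provides a tame $G_{j+1}$ such that $|G_{j+1}-I|\lesssim|E_j|/\Lambda$ and $Y_{j+1}=G_{j+1}^{-1}(Y_j+E_j)G_{j+1}$ is a direct sum. The spectra of its blocks remain separated. Enlarge $Z_1$ so that Lemma \ref{l2.7}\,$(ii)$ holds for $G_{j+1}-I$. Then $E_{j+1}=-G_{j+1}^{-1}G_{j+1}'$ satisfies
\[
|E_{j+1}|\lesssim\Lambda\eta\,|G_{j+1}-I|\lesssim\min(\Lambda\eta,\eta|E_j|),
\]
which proves the claim.

Take $j=2\nu_{n-1}+1$ and restrict to $\eta\leq1$. Apply the induction hypothesis to the two blocks of $Y_j$, with the set $Z_1$. The resulting transformation $\widetilde G$ satisfies
\[
|\widetilde G|\lesssim(1+\delta_{Z_1}\Lambda)^{\nu_{n-1}}\lesssim\eta^{-\nu_{n-1}}\lesssim\Gamma^{\nu_{n-1}}.
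\]
Hence $|\widetilde G^{-1}E_j\widetilde G|\lesssim|G_1'|$, so this term is negligible. Since $\nu_n=n-1+\nu_{n-1}$, the matrix $G=G_0G_1\cdots G_j\widetilde G$ satisfies \eqref{3.4}.
\end{proof}

For a system in normal form, the angle can be computed by freezing the coefficients.

\begin{theorem} \lb{t3.4}
Let $X$ be locally integrable in $x$, with values in $\gu$, but not necessarily tame. Suppose that $|X^G-X_\natural|\leq\beta$, where $G$ is tame with values in $\cU$, $X_\natural$ is in normal form, and $\beta$ is tame with $\int\beta\,dx\lesssim1$. Then, for all compact intervals $[c,d]$ in the fibers of $\Omega$,
\begin{equation}
\bigg|\Theta(X;c,d)-\int_c^d\rho(X_\natural(x))\,dx\bigg|\lesssim1. \lb{3.6}
\end{equation}
\end{theorem}
\begin{proof}
Choose one set $Z$ for all Euler blocks $i\tau_jI+R_j$, and put
\[
r=\delta_Z, \qquad \beta_1=\beta+\sum_j|(rR_j)'|.
\]
The functions $rR_j$ are bounded, so $\int\beta_1\,dx\lesssim1$. Cut each fiber into boundedly many open intervals on which the tame data are $C^1$, the block structure is fixed, $r=|x-z|$ for a fixed $z\in Z$, and $r\beta_1$ is monotone.

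It suffices to prove \eqref{3.6} on compact subintervals of these. Indeed, $\Theta(X;c,d)$ is continuous in $c,d$, and the tame function $\rho(X_\natural)$ has constant sign on each side of a cut point. So the estimate gives integrability up to the cut points, and it extends by Lemma \ref{l2.1}\,$(i)$.

On such a subinterval, $\Theta(X)=\Theta(X^G)+O(1)$ by Lemma \ref{l2.7}\,$(i)$. By comparison, $\Theta(X^G)$ lies between the two numbers $\Theta(X_\natural\pm i\Si\beta)$, up to $n\pi$. These two systems are direct sums, so we may consider one block at a time. For a block of hyperbolic type, $\rho$ vanishes and the angle is $O(1)$ by Lemma \ref{l2.5}. In a block of Euler type, the scalar $i\tau_j$ contributes equally to both terms of \eqref{3.6}. It remains to show that
\begin{equation}
\Theta(R_j\pm i\Si\beta;c,d)=\int_c^d\rho(R_j)\,dx+O(1). \lb{3.7}
\end{equation}

Both sides are invariant under increasing changes of variable, and change sign, up to $O(1)$, under decreasing ones. Use the variable $s=\log r\in[s_0,s_1]$. Up to sign, the coefficient becomes $rR_j\pm i\Si r\beta$. An $s$-interval of bounded length contributes $O(1)$ to both sides, so we may remove a unit interval at each end. On what remains, Lemma \ref{l2.7}\,$(iii)$ gives
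\[
r\beta_1\lesssim\exp(-c_1\min(s-s_0,s_1-s))
\]
for some $c_1>0$. Let $X_0$ be the value of $rR_j$ at the midpoint of $[s_0,s_1]$. By integration, $|rR_j-X_0|$ obeys the same bound.

Apply Lemma \ref{l2.6}\,$(ii)$ on each half, running from the end to the midpoint. This replaces the coefficient by $X_0$ on the left-hand side of \eqref{3.7}, with error $O(1)$. The H\"older continuity of $\rho$ does the same on the right-hand side.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.4} in case $(I)$]
Regard $\la$ as one more parameter, apply Theorem \ref{t3.3} to $X_\la$, and put
\begin{equation}
\om=\rho(X_\natural)/2\pi. \lb{3.8}
\end{equation}
Theorem \ref{t3.4}, with $\beta=|E|$, yields
\begin{equation}
\Delta(c,d)=\int_c^d[\om(\la_1,x,t)-\om(\la_0,x,t)]\,dx+O(1), \lb{3.9}
\end{equation}
uniformly in $t,\la_0,\la_1,c,d$. The integrand has constant sign near each endpoint, and $\Delta\geq-m$ on every subinterval. Hence the integral over $(a_t,b_t)$ exists in $(-\infty,\infty]$. Both assertions now follow from Lemma \ref{l2.3}.
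\end{proof}

\begin{remark} \lb{r3.5}
For $-u''=\gamma x^{-2}u$, the transformation $\diag(x^{1/2},x^{-1/2})$ of $(u,u')$ gives a normal form, and $\om=(\gamma-1/4)_+^{1/2}/(\pi x)$. For systems such corrections occur even with polynomial coefficients on a compact interval. Consider the Dirichlet operator
\[
-h^2\f{d^2}{dx^2}+\begin{pmatrix}x^2&h/2\\ h/2&0\end{pmatrix} \quad\text{on } (-1,1), \quad h\downarrow0.
\]
The potential is bounded below by $\diag(0,-h^2/(4x^2))$. Impose Dirichlet conditions at $\pm h^{1/2}$, and use Hardy's inequality outside and scaling inside. This shows that the number of negative eigenvalues stays bounded. The analog of \eqref{1.1} gives instead $(2\pi)^{-1}\log(1/h)+O(1)$. So $\om$ cannot be replaced by the classical density in Theorem \ref{t1.4}.
\end{remark}

\section{The Case of a Periodic Background and Applications} \lb{s4}

We reduce case $(II)$ to the results of Section \ref{s3} by the classical method of averaging. Write
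\[
X(x)=\sum_lf_l(x)Q_l(x),
\]
where the $Q_l$ are $1$-periodic with values in $\gu$, and $f=(f_l)$ is real, tame, and bounded. By Lemma \ref{l2.7}\,$(ii)$ there is a tame finite set $Z$ with
\begin{equation}
|f^{(j)}|\lesssim\delta_Z^{-j}, \quad 0\leq j\leq N_*, \qquad N_*=n(n-1)+2. \lb{4.1}
\end{equation}

Let $Y(x,v)$ be the fundamental matrix of the frozen system $\sum_lv_lQ_l$, with $Y(0,v)=I$. It is entire in $v$. Given a real $v_0$, choose a ray from the origin which misses the spectrum of $Y(1,v_0)$, and a logarithm cut along this ray. On a small closed cube around $v_0$, the matrix $L(v)=\log Y(1,v)$ is analytic. It lies in $\gu$ because $\log(1/\bar z)=-\overline{\log z}$. The imaginary parts of its eigenvalues differ by less than $2\pi$.

The Floquet factor $F(x,v)=Y(x,v)e^{-xL(v)}$ is $1$-periodic in $x$, with values in $\cU$. Its angle over one period is $2\pi w$, with an integer $w$ which is constant on the cube. Finitely many such cubes cover the range of $f$.

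\begin{lemma} \lb{l4.1}
Consider the part of $\Omega$ where $f$ lies in one of these cubes and $\delta_Z$ exceeds a sufficiently large constant. On it there is a transformation $G_*$ with values in $\cU$ such that
\begin{equation}
X^{G_*}=M+O\big(\delta_Z^{-N_*}\big), \qquad \Phi[G_*]=2\pi w(d-c)+O(1) \text{ on each } [c,d]. \lb{4.2}
\end{equation}
Here $M$ is tame and bounded, with values in $\gu$, and $|M-L(f)|\lesssim\sum_{j=1}^{N_*}|f^{(j)}|$.
\end{lemma}
\begin{proof}
Let $\cP_j$ consist of the finite sums of terms
\[
\varphi(x,f(x))\,f_{l_1}^{(j_1)}(x)\cdots f_{l_s}^{(j_s)}(x), \qquad j_1,\dots,j_s\geq1, \quad j_1+\dots+j_s=j.
\]
Here $\varphi(x,v)$ is continuous, $1$-periodic in $x$, holomorphic in $v$ near the cube, and $\gu$-valued for real $v$. Elements of $\cP_j$ are $O(\delta_Z^{-j})$, and $[\cP_j,\cP_l]\subseteq\cP_{j+l}$. The transformation $F(x,f(x))$ turns $X$ into $L(f)-\sum_lF^{-1}(\partial_{v_l}F)f_l'$, which lies in $L(f)+\cP_1$.

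Suppose we have reached $L(f)+W_1+\dots+W_{N_*-1}+O(\delta_Z^{-N_*})$, with $W_l\in\cP_l$, where the coefficients $\varphi$ of $W_1,\dots,W_{j-1}$ do not depend on $x$. For each coefficient $\varphi$ of $W_j$, with mean $\bar\varphi(v)$, solve
\[
\partial_x\chi-[L(v),\chi]=\varphi-\bar\varphi
\]
for a periodic $\chi$ of mean zero. This can be done by Fourier series, since $[L(v),\,\cdot\,]$ has no eigenvalue in $2\pi i\bbZ\setminus\{0\}$. The solution is $C^1$ in $x$ and holomorphic in $v$.

Let $K\in\cP_j$ be obtained from $W_j$ by replacing each $\varphi$ by its $\chi$. Expand \eqref{2.1} for $G=e^K$ in commutators. The terms of order less than $j$ are unchanged, and each $\varphi$ in $W_j$ is replaced by $\bar\varphi$. All other new terms belong to $\cP_{j+1},\dots,\cP_{N_*-1}$ or are $O(\delta_Z^{-N_*})$.

After $N_*-1$ steps, the main part $M$ is a polynomial in the derivatives of $f$ with coefficients analytic in $f$. Hence it is tame. The product of the factors $e^K$ is close to $I$ and has bounded angle. A continuous argument of $\det F_{11}/\det F_{22}$ equals $2\pi wx$ plus a bounded function of $(x,v)$. This proves \eqref{4.2}.
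\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.4} in case $(II)$]
Since $\cI$ is bounded, $X_\la$ has the form above. The part of a fiber where $\delta_Z$ is below a fixed constant consists of boundedly many intervals of bounded length. It contributes $O(1)$ to $\Theta$, and we put $\om=0$ there.

On each of the remaining parts, apply Theorem \ref{t3.3} to $M$ and $Z$, obtaining $M^G=M_\natural+E$ with $|G|\lesssim\delta_Z^{\nu_n}$. Conjugation by $G$ turns the error in \eqref{4.2} into $O(\delta_Z^{-2})$. So Theorem \ref{t3.4} applies to $X^{G_*}$, with $\beta=|E|+C\delta_Z^{-2}$. It follows that \eqref{3.9} holds with
\begin{equation}
\om=w+\rho(M_\natural)/2\pi, \lb{4.3}
\end{equation}
and the proof ends as in case $(I)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1.5}]
Near an endpoint $e$, the integrand in \eqref{1.4} vanishes or is asymptotic to a multiple of a power of $\ell_e$. So it is integrable there if and only if \eqref{1.5} holds. This proves $(i)$. Condition \eqref{1.5} is first-order, so $\cO$ is tame. A point $\la$ belongs to $\sigma_\ess(T_t)$ if and only if $(t,\la-\varepsilon,\la+\varepsilon)\in\cO$ for all small $\varepsilon>0$. This proves $(ii)$.

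For $(iii)$, apply Theorem \ref{t3.3} in the semialgebraic structure. It provides a certificate consisting of $G$, $X_\natural$, and the sets, functions, and constants of Definition \ref{d3.1}. Fix the formulas defining these objects, up to the coefficients of the polynomials in them. The validity of the certificate is then a first-order statement about those coefficients. By the Tarski--Seidenberg theorem, a certificate exists over the real algebraic numbers, and each candidate can be checked. Enumeration therefore finds one. By Theorem \ref{t3.4}, any certificate yields a valid $\om$ through \eqref{3.8}. Eliminating the quantifiers in \eqref{1.5} gives $\cO$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1.6}]
The integral in \eqref{1.4} is the difference of the areas of two globally subanalytic plane sets depending on $s$. By the theorem of Comte, Lion, and Rolin \cite{CLR00}, such an area, where finite, is a polynomial in finitely many globally subanalytic functions of the parameter and their logarithms. Each of these functions has a convergent Puiseux expansion at $s=\infty$. Inserting the expansions and dropping the bounded terms gives \eqref{1.6}.
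\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.7}]
At $\la=\la_*$, Lemma \ref{l4.1} transforms the system, for large $x$, into one with coefficient
\begin{equation}
L+\gamma x^{-2k}L_1+O(x^{-2k-1}). \lb{4.4}
\end{equation}
Here $L+\varepsilon L_1+O(\varepsilon^2)$ is the logarithm of the monodromy matrix for $B=B_0+\varepsilon V$. After a constant conjugation, $L$ is the direct sum of a block of hyperbolic type and a block $i\theta I+N$, where we adjust $\theta$ modulo $2\pi$. By \cite[Theorem~5.1.1]{GLR05}, the latter block has a basis $e_1,\dots,e_{2k}$ with
\[
Ne_1=0, \quad Ne_j=ie_{j-1} \ (j>1), \qquad e_j^*\Si e_l=\sigma\delta_{j+l,2k+1}, \quad \sigma=\pm1.
\]
Let $\psi_1$ be the Floquet solution corresponding to $e_1$, and put
\[
\alpha=\int_0^1\psi_1^*A\psi_1\,dx, \qquad v=\int_0^1\psi_1^*V\psi_1\,dx.
\]

Take \eqref{2.4}, with $V$ in place of $A$, between the left and right eigenvectors $e_1^*\Si$ and $e_1$. This gives $e_1^*\Si L_1e_1=iv$, so the coefficient of $e_{2k}$ in $L_1e_1$ is $i\sigma v$. The same computation with $A$ shows that the Floquet exponents $i\xi$ near $i\theta$ satisfy $(\xi-\theta)^{2k}\sim\sigma\alpha(\la-\la_*)$. Hence $\mu=\sigma/\alpha$, and the left-hand side of \eqref{1.7} equals $\sigma\gamma v$.

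The transformation $e_j\mapsto x^{k+1/2-j}e_j$, extended by the identity on the other block, has values in $\cU$. It turns \eqref{4.4} into the direct sum of the hyperbolic block and $i\theta I+R/x$, with error $O(x^{-3/2})$. Here
\[
R=N-\diag(k+\tfrac12-j)+i\sigma\gamma v\,E_{2k,1},
\]
and $E_{2k,1}$ is the matrix unit taking $e_1$ to $e_{2k}$. This is a normal form, and
\[
\det(i\tau-R)=(-1)^k\bigg[\prod_{j=1}^k\big(\tau^2+(j-\tfrac12)^2\big)-\sigma\gamma v\bigg].
\]
If \eqref{1.7} fails, there is no real root $\tau\neq0$, so $\rho(R)=0$. If \eqref{1.7} holds, there are exactly two real roots $\pm\tau\neq0$, both simple. Their Krein signs are opposite because the block has signature zero, so $\rho(R)=\pm2\tau\neq0$. By Theorem \ref{t3.4},
\[
\Theta(X_{\la_*};1,x)=2\pi w(\la_*)x+\rho(R)\log x+O(1).
\]

For $\la$ in the gap the same argument gives $\Theta(X_\la;1,x)=2\pi w(\la)x+O(1)$. In both cases $2\pi w$ is the limit of $\Theta/x$ for the periodic system. By Lemma \ref{l2.1}\,$(i)$ this limit is uniform in $\la$ along the integers, hence continuous. Since $w$ is an integer, $w(\la)=w(\la_*)$. By Lemma \ref{l2.3}, compact subintervals of the gap contain finitely many eigenvalues, and the number between $\la$ and $\la_*$ is infinite exactly when $\rho(R)\neq0$.
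\end{proof}

\end{document}
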